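\documentclass{ws-procs9x6}
\usepackage{amsmath}

\begin{document}

\title{The cross section of ultrahigh-energy neutrinos from downgoing events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\abstracts{The charged-current cross section of ultrahigh-energy neutrinos
can be measured without absorption in the Earth. If the hadronic and leptonic
energies are both recorded, downgoing events determine it from its known part
at low energy transfer, for any flux and any structure functions. I give an
explicit estimator and a sum rule for its variance. In a power-law example
with $N$ events above the energy of interest, the asymptotic relative variance
is below $1.9/N$ at every energy. At $10^{20}$~eV an ideal absorption
measurement cannot do better than about $26/N$.}

The observation of a neutrino above $10^{17}$~eV~\cite{km3} and the plans for
larger detectors raise the prospect of measuring the neutrino-nucleon cross
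section beyond the reach of colliders. Kusenko and Weiler~\cite{kw,k} showed
that this requires no precise knowledge of the flux. One can compare the rate
of upgoing air showers (UAS) with that of horizontal air showers (HAS), or use
the angular distribution of UAS. Both methods use the Earth as an absorber,
and both are limited by the few events that arrive just below the horizon.
Here I show that the absorber can be replaced by one more observable, the
division of energy between the hadrons and the charged lepton. Events from the
whole sky then measure the cross section. The incident spectrum, its
anisotropy and its time dependence drop out exactly, and no model of the
small-$x$ structure functions is needed.

The flux at ultrahigh energies (UHE) remains uncertain, and later work has
dealt with this by fitting it together with the cross
section~\cite{forecasts,epb,joint}. Esteban, Prohira and Beacom~\cite{epb}
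marginalize over a power-law spectrum and forecast a 15\% measurement from
about 100 below-horizon events. In their analysis the much more numerous
downgoing events add almost nothing. The latest IceCube measurement~\cite{ic},
which extends to $10^{16}$~eV, also relies on absorption, with a parametrized
flux and a fixed inelasticity distribution.

Two earlier ideas about inelasticity underlie what follows. Castro Pena,
Parente and Zas~\cite{cpz} noted that its mean value gives the small-$x$
exponent of $F_2$, if $F_2$ is a power of $x$ and $F_L$ and $F_3$ are
neglected. Accelerator experiments obtain their flux shape by the low-$\nu$
method~\cite{lownu}. They count events with small energy transfer $\nu$, whose
cross section is nearly constant, and correct for the remaining energy
dependence with a model or a fit. MINOS used several cuts that increase with
energy~\cite{minos}, and the method has been proposed for LHC
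neutrinos~\cite{wg}. A single cut at $\nu=10^{16}$~eV, however, would require
resolving an inelasticity of $10^{-4}$ at $10^{20}$~eV. The new results here
are an estimator that uses all energy transfers with no model correction, its
finite-sample properties, and the sum rule for its variance.

I consider charged-current scattering by exchange of one $W$, to all orders in
the strong interaction, and neglect the lepton mass. The neutrino energy $E$
and the energy transfer $\nu=yE$ are measured in each event, and the detection
efficiency at fixed $E$ does not depend on $\nu$. I neglect the small
difference between neutrino and antineutrino cross sections at UHE. If their
ratio in the flux is constant, the results hold for the average cross section
without this approximation. Resolution and radiative corrections are discussed
near the end.

For an unpolarized target of mass $m$, the cross section is
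\begin{align}
\frac{d^2\sigma}{d\nu\,dQ^2}=\frac{G_F^2}{2\pi(1+Q^2/M_W^2)^2}
\bigg[&W_2\Big(1-\frac{\nu}{E}-\frac{Q^2}{4E^2}\Big)
+W_1\frac{Q^2}{2E^2}\nonumber\\
&\pm W_3\frac{Q^2(2E-\nu)}{4mE^2}\bigg],
\label{dis}
\end{align}
where the $W_k$ depend only on $\nu$ and $Q^2$. The range of $Q^2$ is
$0\le Q^2\le\min[2m\nu,\,4E(E-\nu)]$. It is independent of $E$ unless
$E-\nu<m/2$, a region of relative size $O(m/E)$ that I ignore. The cross
section for energy transfers below $\nu$ is therefore a quadratic polynomial
in $1/E$, as is familiar from the low-$\nu$ method:
\begin{equation}
\sigma_<(\nu,E)=p(E)^T\theta(\nu),\qquad
p(E)=\big(1,\ \nu_0/E,\ \nu_0^2/E^2\big)^T,\qquad E\ge\nu .
\label{quad}
\end{equation}
The total cross section is $\sigma(E)=\sigma_<(E,E)$. The three functions in
the vector $\theta(\nu)$ contain all the hadronic physics, including
saturation, shadowing and heavy quarks. I take them as known at one point,
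$\nu=\nu_0$, and leave them free above it. For $\nu_0=10^{16}$~eV, the input
$\theta(\nu_0)$ involves only $x\ge3\times10^{-4}$ at $Q=M_W$, where parton
distributions are well constrained.

Given the energy of an event, the probability that its energy transfer is
below $\nu$, and the logarithmic derivative of this probability, are
\begin{equation}
S(\nu,E)=\frac{\sigma_<(\nu,E)}{\sigma(E)},\qquad
r(\nu,E)=\frac{p(E)^T\theta'(\nu)}{p(E)^T\theta(\nu)} .
\label{Sr}
\end{equation}
The flux appears in neither. To see that they determine $\theta$, let
$\chi(\nu)$ and $\tilde\chi(\nu)$ be bounded cuts that vanish above some
$\nu_1$, and let $\phi(E)$ be bounded and vanish below $\nu_1$. Write
$\theta[\chi]=\int\chi\,d\theta$, and let brackets denote the expectation over
events. Then
\begin{equation}
\langle\phi\,\chi\,pp^T\rangle\,\theta[\tilde\chi]
=\langle\phi\,\tilde\chi\,pp^T\rangle\,\theta[\chi].
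\label{master}
\end{equation}
Indeed, the mean of $\chi$ at fixed $E$ is $p^T\theta[\chi]/\sigma(E)$, so
both sides equal
$\langle\phi\,p\,(p^T\theta[\chi])(p^T\theta[\tilde\chi])/\sigma\rangle$.
Now take for $\chi$ and $\tilde\chi$ the step functions ending at $\nu_0$ and
$\nu_1$, with $\phi>0$ above $\nu_1$. The matrix on the left is positive
definite if the spectrum contains three distinct energies above $\nu_1$,
because a nonzero quadratic has at most two roots. Hence {\em the events and
$\theta(\nu_0)$ determine $\theta(\nu_1)$, and with it $\sigma(\nu_1)$, for
every such spectrum and every choice of the structure functions.}

It is better to climb from $\nu_0$ to the energy of interest $E_*$ in many
small steps. Label the events by $(E_i,\nu_i)$, with $E_i\ge\nu_0$, and put
$p_i=p(E_i)$. Choose weights $w_i(\nu)=w(\nu,E_i)$ in advance. Each $w_i$ is
continuous and positive on an interval of $\nu$ and zero outside it, and is
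bounded away from zero and infinity on that interval. Define
\begin{equation}
G(\nu)=\sum_{j:\ \nu_j\le\nu\le E_j}w_j(\nu)\,p_jp_j^T,\qquad
M_i=1+G(\nu_i)^{-1}w_i(\nu_i)\,p_ip_i^T .
\label{GM}
\end{equation}
Let $F(\nu)$ be the product of the $3\times3$ matrices $M_i$ over events with
$\nu\le\nu_i\le E_*$, with larger $\nu_i$ standing to the left. The estimator
is
\begin{equation}
\hat\theta(E_*)=F(\nu_0)\,\theta(\nu_0),\qquad
\hat\sigma(E_*)=p(E_*)^T\hat\theta(E_*).
\label{est}
\end{equation}
It is a matrix analogue of Lynden-Bell's product estimator for truncated
luminosity functions~\cite{lb}. The least-squares form of the steps is borrowed
from Aalen~\cite{aalen}, and the reversed martingale below from the theory of
random truncation~\cite{kg}.

The estimator fails only if too few events remain to invert $G$, which is
visible in the data. Let $T$ be the supremum of the points of $[\nu_0,E_*]$
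at which $G$ is singular, with $T=\nu_0$ if there are none.

\medskip\noindent
{\bf Theorem 1.} {\em For any structure functions and any finite list of
energies $E_i$, the vector $F(T)\theta(T)$ has mean exactly $\theta(E_*)$.
It equals $\hat\theta(E_*)$ whenever $G$ remains invertible.}

\medskip\noindent
{\em Proof.} Lower $\nu$ continuously from $E_*$, reveal each $\nu_i$ as it
is passed, and follow $Z(\nu)=F(\nu)\theta(\nu)$. Initially $Z=\theta(E_*)$.
The events that can be passed at $\nu$ are those in the sum defining $G(\nu)$.
All that is known about such an event is $\nu_i\le\nu$. By
Eq.~(\ref{Sr}), it is passed at the rate $p_i^T\theta'/p_i^T\theta$ per unit
decrease of $\nu$. When this happens $F$ becomes $FM_i$, so $Z$ jumps by
\begin{equation}
\Delta_i=F\,G^{-1}w_i\,p_i\,(p_i^T\theta),
\label{jump}
\end{equation}
with $F$ taken before the jump. Multiplying by the rate and summing gives the
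mean gain
\begin{equation}
F\,G^{-1}\sum_i w_i\,p_ip_i^T\,\theta'=F\theta' .
\end{equation}
Between jumps $Z$ changes at the rate $-F\theta'$. The two cancel, so $Z$ is
a martingale until $T$. It is bounded, because the events have finitely many
subsets and the nonzero weights are bounded above and below. Optional stopping
at $T$ completes the proof.\hfill$\Box$

\medskip
Since the theorem holds for every list of energies, it holds for every flux,
including a single burst from one direction. Attenuation before the detector
and an unknown energy dependence of the efficiency only change the list. If no
weight vanishes, $G$ is invertible as soon as three events with distinct
energies above $E_*$ have $\nu_i\le\nu_0$. The probability of failure is then
a binomial tail, exponentially small in the number of events above $E_*$.
The estimator is linear in $\theta(\nu_0)$, so a normalization error in the
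input is carried to $E_*$ without growth.

Small inelasticities need not be resolved. If one sets $w_i(\nu)=0$ for
$\nu<y_0E_i$, then $M_i=1$ for every event with $y_i<y_0$, and the value of
its $\nu_i$ is never used. A detector that measures $y$ only above $y_0=0.1$,
say, can still carry out the measurement, provided that it has events at all
intermediate energies.

To find the precision, draw $N$ events independently from a continuous energy
distribution $\mu$. Assume that, for $\nu_0\le\nu\le E_*$, $\theta'$ is
continuous and $\sigma_<$ is bounded away from zero. Assume also that
$\sup_\nu w_i^2$, restricted to events with $\nu_i\le E_*$, has a finite mean.
Define the matrices
\begin{equation}
\{{\cal G},\,{\cal H},\,{\cal R}\}(\nu)=\int_{E>\nu}d\mu(E)\,
\{w,\ wr,\ w^2r\,\sigma_<^2\}\,S\,pp^T ,
\label{GHR}
\end{equation}
and suppose that ${\cal G}$ is invertible on $[\nu_0,E_*]$.

\medskip\noindent
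{\bf Theorem 2.} {\em As $N\to\infty$,
$\sqrt N\,[\hat\sigma(E_*)/\sigma(E_*)-1]$ tends in distribution to a Gaussian
with mean zero and variance $V(E_*)$. Here
$V(E)=p(E)^T\Gamma(E)p(E)/\sigma(E)^2$, where
\begin{equation}
\Gamma'={\cal G}^{-1}{\cal H}\,\Gamma+\Gamma\,{\cal H}{\cal G}^{-1}
+{\cal G}^{-1}{\cal R}\,{\cal G}^{-1},\qquad \Gamma(\nu_0)=0 .
\label{lyap}
\end{equation}
For the weights $w=\sigma(E)/\sigma_<(\nu,E)^3$, the variances obey the sum
rule
\begin{equation}
\int_{\nu_0}^{E_*}V\,d\mu+{\rm tr}\,({\cal G}\Gamma)(E_*)
=\int_{\nu_0}^{E_*}{\rm tr}\,({\cal G}^{-1}{\cal R})\,d\nu
\ \le\ 3\int_{\nu_0}^{E_*}\sup_E\frac{r}{S}\;d\nu ,
\label{sum}
\end{equation}
with the supremum taken over energies $E>\nu$ in the support of $\mu$.}

\medskip\noindent
{\em Proof.} Three standard facts are needed.
(i)~If a summand has an integrable envelope and, at each $\nu$, is continuous
in $\nu$ with probability one, its sample mean converges uniformly on a compact
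interval~\cite{nm}.
(ii)~Ordered products $\prod(1+dB)$ depend continuously on $B$ in the uniform
norm, if the total variation of $B$ stays bounded~\cite{gj}.
(iii)~A martingale is asymptotically Gaussian if its predictable covariation
converges to a constant and its jumps satisfy the Lindeberg
condition~\cite{abgk}.

By (i), $G/N\to{\cal G}$ uniformly in probability, so $G$ remains invertible
with probability tending to one. Since $\nu_i$ has conditional density $Sr$,
the sum of $w_ip_ip_i^T/N$ over $\nu\le\nu_i\le E_*$ tends uniformly to
$\int_\nu^{E_*}{\cal H}$. The corresponding sum of $M_i-1$ thus tends to
$\int_\nu^{E_*}{\cal G}^{-1}{\cal H}$, with bounded variation. By (ii),
$F\to\bar F$, where
\begin{equation}
\partial_\nu\bar F=-\bar F\,{\cal G}^{-1}{\cal H},\qquad \bar F(E_*)=1 .
\end{equation}
From Eq.~(\ref{jump}) and (i), the predictable covariation of $\sqrt N Z$
tends to
\begin{equation}
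\Gamma(E_*)=\int_{\nu_0}^{E_*}
\bar F\,{\cal G}^{-1}{\cal R}\,{\cal G}^{-1}\bar F^T\,d\nu .
\label{Gam}
\end{equation}
The jumps of $\sqrt NZ$ are $O(w_i/\sqrt N)$, and the second moment of the
weights gives the Lindeberg condition. Thus (iii) yields the Gaussian limit.
Differentiating Eq.~(\ref{Gam}), with
$\partial\bar F/\partial E_*=({\cal G}^{-1}{\cal H})(E_*)\,\bar F$, gives
Eq.~(\ref{lyap}).

For the special weights $wS=1/\sigma_<^2$, and Eq.~(\ref{GHR}) becomes
\begin{equation}
\{{\cal G},\,{\cal H},\,{\cal R}\}=\int_{E>\nu}d\mu\,
\{1,\ r,\ r/S\}\,\frac{pp^T}{\sigma_<^2}.
\label{special}
\end{equation}
Because $\partial_\nu\sigma_<=r\sigma_<$, one has
$d{\cal G}=-2{\cal H}\,d\nu-pp^Td\mu/\sigma^2$, the last term being evaluated
at $E=\nu$. Combine this with Eq.~(\ref{lyap}). The terms containing
${\cal H}$ cancel and leave
\begin{equation}
d\,{\rm tr}({\cal G}\Gamma)=-V\,d\mu+{\rm tr}({\cal G}^{-1}{\cal R})\,d\nu .
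\end{equation}
Integration gives the equality in Eq.~(\ref{sum}). The inequality follows from
the matrix bound ${\cal R}\le\sup_E(r/S)\,{\cal G}$.\hfill$\Box$

\medskip
The term ${\rm tr}({\cal G}\Gamma)$ is nonnegative, so Eq.~(\ref{sum}) bounds
the variance integrated over the observed energies, whatever the shape of the
spectrum. In practice the special weights are computed from a trial cross
section. A wrong trial changes the variance, which is then given by
Eq.~(\ref{lyap}), but does not affect Theorem~1.

As an example, let the true cross section have the usual small-$x$ form
\begin{equation}
\frac{d\sigma}{d\nu}\propto\nu^{\alpha-1}Y(y),\qquad
Y=1-y+\tfrac12y^2,\qquad \alpha=0.36 ,
\end{equation}
which reproduces the familiar growth $\sigma\propto E^{0.36}$~\cite{gqrs}. Let
the fraction of events above $E$ be $\nu_0/E$, corresponding to a flux
$\propto E^{-2.36}$ in a fixed volume. These forms fix the special weights and
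are used to evaluate the error. The estimator still treats all three functions
$\theta(\nu)$ as unknown. One finds $\sigma_<\propto\nu^\alpha P(y)$, with
\begin{equation}
P=1-\frac{\alpha\,y}{\alpha+1}+\frac{\alpha\,y^2}{2(\alpha+2)},\qquad
\frac{\nu r}{S}=\alpha P(1)\,\frac{y^{-\alpha}\,Y}{P^2}.
\end{equation}
The weights grow as $E^\alpha$ while $S$ falls as $E^{-\alpha}$, so the moment
condition of Theorem~2 holds.

For events above $\nu$, the variable $y=\nu/E$ is uniform on $(0,1)$. In the
basis $\tilde p=(1,y,y^2)^T$, Eq.~(\ref{special}) gives
${\cal G}\propto\int\tilde p\tilde p^TP^{-2}dy$. This integral is at least
$\int\tilde p\tilde p^Tdy$, since $P\le1$. Expanding in Legendre polynomials,
\begin{equation}
K(y)\equiv\tilde p^T\Big(\int_0^1\tilde p\tilde p^Tdy\Big)^{-1}\tilde p
=9-72y+252y^2-360y^3+180y^4 .
\end{equation}
The quantity $\tau=\nu\,{\rm tr}({\cal G}^{-1}{\cal R})$ is therefore
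independent of $\nu$ and satisfies
\begin{equation}
\tau\le\alpha P(1)\,\max_y\frac{Y}{P^4}\int_0^1y^{-\alpha}K(y)\,dy .
\end{equation}
The integral is 5.507, and $P(1)<0.812$. The difference $P-0.623-0.376\,Y$ is
concave in $y$ and positive at both ends, hence positive throughout.
Minimizing $(0.623+0.376\,Y)^4/Y$ over $Y$ then gives $P^4/Y>0.862$. Together
these imply $\tau<1.9$.

This bounds the variance at each energy as well. Put $v(E)=V(E)\,\nu_0/E$. By
scale invariance, Eq.~(\ref{Gam}) expresses $v(E)$ as the integral over
$\ln\nu$, from $\nu_0$ to $E$, of a nonnegative function of $\nu/E$ alone.
Hence $v$ is nondecreasing. The sum rule reads
$\int_{\nu_0}^{E_*}v\,d\ln E\le\tau\ln(E_*/\nu_0)$ for every $E_*$, which is
possible only if $v\le\tau$ everywhere. In terms of the expected number
$N_>$ of events above $E$, the asymptotic error is
\begin{equation}
\Big(\frac{\delta\sigma}{\sigma}\Big)^2<\frac{1.9}{N_>}
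\qquad\mbox{at every energy } E>\nu_0 .
\label{main}
\end{equation}
It does not grow with the distance from $\nu_0$, because the lower steps are
measured by the more numerous events at lower energies. One hundred events
above $E$ give an error of about 14\% or less.

Absorption behaves differently. Consider an ideal surface detector with
uniform angular acceptance and an isotropic flux, and neglect regeneration, as
in Ref.~\cite{epb}. Multiply the cross section above $E$ by $\kappa$ and divide
the flux there by $\kappa$. The downgoing rate is unchanged. The upgoing rate
at optical depth $z$ is proportional to $e^{-\kappa z}$, so the Fisher
information on $\ln\kappa$, per downgoing event, is
$\int_0^1z^2e^{-z}\,dc$, where $c$ is the cosine of the nadir angle. If the
density does not decrease inward from its surface value $\rho_s$, then
$dz/dc\ge\eta\equiv2R_\oplus\rho_sN_A\sigma_{\rm tot}(E)$ at all energies above
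$E$, and the integral is at most $2/\eta$. The Cram\'er--Rao inequality gives
\begin{equation}
\Big(\frac{\delta\sigma}{\sigma}\Big)^2_{\rm absorption}\ge\frac{\eta}{2N_>},
\label{abs}
\end{equation}
where $N_>$ again counts downgoing events. Take $\rho_s=1$~g/cm$^3$, which
favors absorption compared with a rock surface. The Standard Model cross
sections~\cite{csms} then give $\eta/2\approx5.5$ at $10^{18}$~eV and
$\eta/2\approx26$ at $10^{20}$~eV.

For the same event sample, the variance in Eq.~(\ref{main}) is thus smaller by
factors of about 3 and 14 at these energies, and the gain grows in proportion
to the cross section. At $10^{20}$~eV the new method is the more precise one
even if only one event in ten allows a measurement of $y$. The ratio of UAS to
HAS has the same limitation as Eq.~(\ref{abs}). For the chord distribution
$z\,e^{-z}dz$ of emerging leptons~\cite{kw}, the argument gives
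$\langle z^2\rangle=6$ units of information per upgoing event, and the ratio
of these events to HAS falls as $\sigma^{-2}$.

On the other hand, the inelasticity is hard to measure. IceCube has done so at
lower energies~\cite{icy}. At UHE one would have to separate the two showers
of a tau-neutrino event, or the hadronic and electromagnetic showers of an
electron-neutrino event in ice~\cite{lpm}, and neither has yet been
demonstrated. Equations~(\ref{main}) and (\ref{abs}) compare ideal detectors.
In particular, the constant 1.9 assumes $y_0=0$ and perfect resolution, and I
have not evaluated it for a real instrument. Higher-order electroweak effects,
such as photon radiation from the lepton~\cite{fsr}, modify Eq.~(\ref{dis})
and must be corrected for.

Known measurement errors do not bring back a dependence on the flux. Suppose
that $\ln\nu$ and $\ln(E-\nu)$ receive independent additive errors with known
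distributions and nonvanishing Fourier transforms. Deconvolution then fixes the
true distribution of events, and Eq.~(\ref{master}) still fixes $\theta$. For
two-sided exponential errors of widths $b_1$ and $b_2$, the $N^{-1/2}$ rate
also survives for smooth averages of $\sigma$. Choose $\chi$ and $\tilde\chi$
smooth and constant near $\nu=0$, with $\chi$ ending at $\nu_0$, and choose
$\phi\ge0$ smooth with compact support. Each matrix element in
Eq.~(\ref{master}) is the mean of a function $f$ with bounded derivatives
$\partial_1,\partial_2$ in the two logarithms. The bounded weight
$(1-b_1^2\partial_1^2)(1-b_2^2\partial_2^2)f$, evaluated at the measured
energies, estimates this mean without bias~\cite{stef}, since the operator
inverts the smearing. This gives $\theta[\tilde\chi]$ with error
$O(N^{-1/2})$. Finally, for a smooth window $h$,
\begin{equation}
\int h\,\sigma\,dE=\sum_{k=1}^3\theta_k[\tilde\chi_k],\qquad
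\tilde\chi_k(\nu)=\int_\nu^\infty h(E)\,p_k(E)\,dE .
\end{equation}

The two kinds of measurement also test each other. Equation~(\ref{quad})
survives any modification of QCD. It also holds for a $W'$, or for any other
interaction in which the two leptons meet at one vertex without derivatives.
The reason is that the lepton spin sum is bilinear in the two momenta, and so
is at most quadratic in $E$ at fixed $\nu$ and $Q^2$. An $s$-channel leptoquark
need not obey Eq.~(\ref{quad}), and an interaction that produces no charged
lepton does not enter $\hat\sigma$ at all. Both contribute to absorption. A
comparison of $\hat\sigma$ with the Kusenko--Weiler measurement, after allowing
for neutral currents, can therefore distinguish such new physics from an
unexpected small-$x$ behavior. Absorption alone does not make this
distinction.

In summary, the energy sharing in charged-current events determines the UHE
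cross section as a function of energy, with no assumption about the incident
flux, the Earth or the small-$x$ structure functions. Equation~(\ref{est})
performs the measurement, and Eqs.~(\ref{lyap}) and (\ref{sum}) give its error.
For a detector that can measure the inelasticity, downgoing events can
constrain the cross section at the highest energies more tightly than events
that have crossed the Earth.

\section*{Acknowledgments}

The problem of measuring this cross section with an unknown cosmic flux is
taken from Kusenko and Weiler~\cite{kw,k}.

\end{document}
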